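# An Exact Euclidean-Invariant String Solution of the Regularized $D\ge3$ Yang–Mills Loop Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubin argued that the regularized continuum $U(N)$ loop equations are solved at strong coupling by a Nambu–Goto sum over surfaces. His argument is heuristic and is confined to large loops without backtracking. We prove an exact statement of this kind. The Wilson action is smeared over all triangles of size $1/\Lambda$ with vertices on a lattice of spacing $\varepsilon$. We solve the resulting chain of loop equations for all loops and to all orders in $1/N$, in a range of couplings wide enough to send $\varepsilon\to0$ at fixed $\Lambda$. In this limit every contact term cancels or vanishes. What remains is a convergent, Euclidean-invariant sum over triangulated surfaces in $\mathbf R^D$ with positive weights. For a suitable smearing it obeys a two-sided area law with the Euclidean minimal area. Its squared width is bounded below by a logarithm, whose coefficient approaches the Lüscher–Münster–Weisz value in the extreme strong-coupling limit. The solution is the strong-coupling branch, and we do not claim that it is the thermodynamic equilibrium.

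Keywords: Yang–Mills, Loop equation, Random surfaces, Strong-coupling expansion

## 1. Introduction.

The strong-coupling expansion [2] and the $1/N$ expansion [3] both suggest that the Makeenko–Migdal loop equations [4] have a string solution. Dubin [1] proposed a precise form of this expectation. At a fixed ultraviolet cutoff $\Lambda$ and large coupling, a judiciously regularized chain of loop equations should be solved by a Euclidean-invariant sum over surfaces. Contact interactions should be invisible in this sum, since self-overlapping surfaces have measure zero. The extreme strong-coupling limit should be governed by the minimal area, and the squared width of the flux tube should grow logarithmically. In [1] the measure on surfaces is not constructed, the regulator is adjusted to the solution, and the equations are checked only asymptotically, for macroscopic loops.

The rigorous theory has developed on the hypercubic lattice. Surface representations were proposed in [5]. Convergent string solutions at large $N$ were constructed by Chatterjee and Jafarov [6] and by Borga, Cao and Shogren-Knaak [8]. Finite-$N$ surface formulas are given in [7, 9], and the second paper of [9] treats the heat-kernel action. Upper bounds of area-law type are proved in [9, 10]. These surface sums have signed weights and only hypercubic symmetry, and the area is the lattice area. Migdal [11] has proposed continuum solutions of a different kind, built on a minimal-surface zero mode of the loop operator. To our knowledge, no convergent, positive, rotation-invariant sum over surfaces has been derived from the loop equations in $D\ge3$. We derive one here.

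Put $\Lambda=1$ and $0<\varepsilon\le1$. To every pair of distinct points of $\varepsilon\mathbf Z^D$, called a *link*, assign $U_{xx'}=U_{x'x}^{-1}\in U(N)$. A *loop* is a closed sequence of links, and $Y(C)=\mathrm{Tr}\,U_C$. The weight of a configuration with respect to Haar measure is $e^{S_U}$, where

$$S_U=N\beta\sum_t w(t)\,Y(t).\tag{1.1}$$

The sum runs over all oriented triangles. The smearing function $w\ge0$ is continuous, symmetric in the three vertices, and invariant under Euclidean motions. We require $w(x,x',y)\le f(|x-y|)$, where $f\le1$ is nonincreasing and decays faster than any power.

For a smooth connection, $\mathrm{Re\,Tr}(1-U_t)$ is proportional, in leading order, to the squared flux through $t$. Its isotropic average is a multiple of $\mathrm{tr}\,F_{\mu\nu}^2$, so (1.1) is a gauge-invariant regularization of the Yang–Mills action. Set

$$\Delta=\max\Big(1,\sum_{y\in\varepsilon\mathbf Z^D}f(|y|)\Big),\qquad M=\sup_{\varepsilon\le1}\varepsilon^D\Delta<\infty,\qquad s=\frac1{2000}.$$

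For loops $\mathbf C=(C_1,\dots,C_k)$, the normalized connected correlator has the strong-coupling expansion

$$\phi(\mathbf C)=N^{k-2}\big\langle Y(C_1)\cdots Y(C_k)\big\rangle_c\sim\sum_{g\ge0}N^{-2g}\phi_g(\mathbf C),\qquad \phi_g=\sum_{n\ge0}\phi_{g,n}\beta^n.\tag{1.2}$$

Let $\ell$ be the total number of sides of the loops and $d$ the number of distinct points they visit. Define

$$p=2d-\ell+2k-4.\tag{1.3}$$

**Theorem 1.** *Let $0<|\beta|\le s\Delta^{-1/2}$. For every $g$ and all nonempty loops, with arbitrary self-intersections and backtrackings,*

$$\sum_n|\phi_{g,n}(\mathbf C)\beta^n|\le K_{g,k}\,9^\ell\,(|\beta|/s)^p,\tag{1.4}$$

*where $K_{g,k}$ depends only on $g$ and $k$. The functions $\phi_g$ solve the chain (2.2) of loop equations to all orders in $1/N$, and form its only power-series solution. For real $\beta$, the function $\phi_0(C)$ is positive definite on the loop group. It is the limit of the Langevin dynamics started from Haar measure, when first $N$, then the time, and then the volume tend to infinity.*

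A contraction argument, which estimates the plaquettes adjacent to a link one by one, requires $|\beta|\Delta$ to be small. The wider range $|\beta|\lesssim\Delta^{-1/2}$ is what allows the surfaces to keep fluctuating as $\varepsilon\to0$.

Now let $C_1,\dots,C_k$ be closed polygons in $\mathbf R^D$, each with at least three sides and with all vertices distinct. Then $p=\ell+2k-4$. Define

$$Z(\mathbf C)=\sum_T z^{v(T)}\int\prod_{i=1}^{v(T)}d^Dy_i\ \prod_{t\in T}w(t).\tag{1.5}$$

Here $T$ runs over oriented triangulations of the sphere with $k$ holes, having no self-loops or double edges. The boundary vertices are fixed at those of $\mathbf C$, and the $v(T)$ internal vertices are integrated over. Let $\mathbf C^\varepsilon$ be obtained by moving each vertex to a nearest lattice point.

**Theorem 2.** *Let $\beta^2=z\varepsilon^D$ with $0<z\le s^2/M$. Then (1.5) converges, and*

$$\lim_{\varepsilon\to0}\beta^{-p}\phi_g(\mathbf C^\varepsilon)=\delta_{g0}\,Z(\mathbf C).\tag{1.6}$$

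*At every fixed $N\ge1$, the Taylor series of $\beta^{-p}\phi$ tends to (1.5) term by term. For $k=1$, the limit is the unique power-series solution of the continuum loop equation (5.1).*

The factor $\beta^{-p}$ renormalizes the perimeter. If $w(t)$ is $e^{-\sigma\,\mathrm{Area}(t)}$ times a cutoff on the sides, (1.5) is the Nambu–Goto sum with an ultraviolet cutoff. **Thus, to all orders in $1/N$, the strong-coupling solution becomes exactly a Euclidean-invariant string with positive weights.**

To study large loops we choose

$$w(t)=e^{-q_t^2},\qquad z=e^{-2\tau},\qquad \sigma_0=8\sqrt{3\tau},\qquad \eta=\frac{D\log\tau}{\tau},\tag{1.7}$$

where $q_t$ is the sum of the squared side lengths of $t$. In the notation of [1], $\sigma_0$ plays the role of $\lambda\Lambda^2/2$.

Let $A_*(\mathbf C)$ be the infimum of the total area of collections of oriented flat triangles whose boundary, as a chain, is $\mathbf C$. For a simple closed polygon $\gamma$, let $A(\gamma)$ be the infimum of the areas of piecewise affine discs spanning it. Let $C_L$ be the dilated polygon $L\gamma$, cut into $O(L)$ sides of length at most 1.

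**Theorem 3.** *Let $D\ge3$, $\tau\ge\tau_0(D)$ and $\beta=e^{-\tau}\varepsilon^{D/2}$.*

*(a) For all $\varepsilon\le1$, all $g$ and all nonempty loops, with $\beta'=e^{-\eta\tau}\varepsilon^{D/2}$,*

$$|\phi_g(\mathbf C)|\le K_{g,k}\,9^\ell(\beta'/s)^p\,e^{-(1-\eta)\sigma_0A_*(\mathbf C)}.$$

*(b) For every $\gamma$, planar or not, all limit points of $-L^{-2}\log Z(C_L)$ as $L\to\infty$ lie between $(1-\eta)\sigma_0A(\gamma)$ and $(1+\eta)\sigma_0A(\gamma)$.*

*(c) Let $\gamma$ bound a plane domain $\mathcal D$ of area $A$. Let $\bar h(\zeta)$ be one transverse coordinate of the surface, averaged over the sheets above the point $\zeta$ of the plane. In the probability measure defined by (1.5), with an absolute constant $c$,*

$$\liminf_{L\to\infty}\frac1{\log L}\cdot\frac1{AL^2}\int_{L\mathcal D}\langle\bar h(\zeta)^2\rangle\,d^2\zeta\ \ge\ \frac{1-c\sqrt\eta}{2\pi\sigma_0}.\tag{1.8}$$

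As $\tau\to\infty$, the two bounds in (b) merge. The coefficient in (c) becomes the value $1/2\pi\sigma_0$ predicted by Lüscher, Münster and Weisz [21].

The sum (1.5) is the dynamically triangulated surface model of [14]. Positivity of its string tension for a Gaussian action was proved in [15]. Positive surface sums were obtained earlier by replacing unitary links with Gaussian ones [12], and for a special three-dimensional lattice model [13]. Gauge actions on general graphs are discussed in [17]. The new point is that (1.5) solves the loop equations of the unitary theory (1.1).

Two limitations should be stated at the outset. First, we use a Wilson-type regularization of both sides of the loop equation, in place of the differential form used in [1], and $\Lambda$ is not removed.

Second, the theorems concern the strong-coupling solution of these equations. As $\varepsilon\to0$, ordering the links gains an action of order $N^2\beta\varepsilon^{-D}$ per link, and $\beta\varepsilon^{-D}\to\infty$. We therefore expect the Gibbs state to be ordered and our solution to be metastable, like the strong-coupling phase in high dimension [16]. Theorem 1 shows that it has infinite lifetime at $N=\infty$. We do not establish the further claim of [1] that the continuum theory confines in equilibrium.

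### 1.1 Organization of the paper.

Section 2 derives the chain of loop equations. Section 3 contains the topological lemma on which everything rests. In Section 4 we solve the chain, and in Section 5 we take the continuum limit. Sections 6 and 7 treat the area law and the width. Appendix A proves the positivity and the dynamical statement in Theorem 1.

## 2. The regularized chain of loop equations.

First restrict the points to a finite set $X\subset\varepsilon\mathbf Z^D$. Write $C=eu$, where $e=(x,x')$ is the first link. Define the invariant derivatives

$$\partial_{ij}U_e=E_{ij}U_e,\qquad \partial_{ij}U_e^{-1}=-U_e^{-1}E_{ij},$$

where $E_{ij}$ are the matrix units. The Haar integral of $\sum_{ij}\partial_{ij}[(U_C)_{ij}e^{S_U}]$ vanishes. It is evaluated with

$$\sum_{ij}(AE_{ij}B)_{ij}=\mathrm{Tr}A\,\mathrm{Tr}B,\qquad\sum_{ij}A_{ij}\mathrm{Tr}(E_{ij}B)=\mathrm{Tr}AB.\tag{2.1}$$

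Add sources $N\alpha_PY(P)$ to the action, one for each loop $P$ in a list $J$. Differentiating in every $\alpha_P$ at zero gives

$$\begin{aligned}\phi(C,J)={}&\sum_{C=eae^{-1}b}Q(a,b;J)-\sum_{C=eaeb}Q(ea,eb;J)\\&+\sum_{P\in J}G(C,P;J\setminus P)+\beta\sum_tw(t)\,G(C,t;J),\end{aligned}\tag{2.2}$$

where

$$Q(a,b;J)=\sum_{I\subset J}\phi(a,I)\,\phi(b,J\setminus I)+N^{-2}\phi(a,b,J),$$

$$G(C,P;J)=\sum_{P=ce^{-1}}\phi(uc,J)-\sum_{P=ec}\phi(Cec,J).$$

The sums over decompositions run over the occurrences of $e^{\pm1}$. Backtrackings are not erased. We have $\phi(\emptyset)=1$, and every other correlator containing an empty loop vanishes.

We call the first two terms of (2.2) *splittings*, the third a *merger*, and the last a *deformation*. In a deformation, each apex $y$ gives two terms, with loops of lengths $|C|+1$ and $|C|+3$.

For a family of $F$ loops, let

$$\kappa(P_1,\dots,P_F)=N^{F-2}\big\langle Y(P_1)\cdots Y(P_F)\big\rangle_{c,\,\mathrm{Haar}}.$$

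The coefficient of $\beta^n$ in $\phi(\mathbf C)$ is

$$\frac1{n!}\sum_{t_1,\dots,t_n}\prod_iw(t_i)\ \kappa(\mathbf C,t_1,\dots,t_n).\tag{2.3}$$

Each $\kappa$ has an asymptotic expansion in nonnegative powers of $N^{-2}$. This is Theorem 1 of Guionnet and Novak [18] for zero potential, and it defines $\phi_{g,n}$. By construction these coefficients are invariant under backtracking and satisfy (2.2) order by order.

Call a family *balanced* if each link is traversed equally often in its two directions. Call it *connected* if it cannot be split into two parts with no common link. The cumulant $\kappa$ vanishes for an unbalanced family, by invariance under $U_e\to e^{i\theta}U_e$. It vanishes for a disconnected family, by independence.

In a connected family the triangles can be ordered so that each shares a link with $\mathbf C$ or with an earlier triangle. Every new point then first appears as an apex, and its sum costs at most $\Delta$. Hence (2.3) converges absolutely as $X\uparrow\varepsilon\mathbf Z^D$, and the identities hold in infinite volume too.

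At fixed $g$ and $n$, (2.2) is a recursion. The $N^{-2}$ term and the mergers lower $2g+k$. Deformations lower $n$. In a product, each factor either has smaller $2g+k$, or has the same $2g+k$, no larger $n$, and a shorter first loop. The power-series solution is therefore unique.

## 3. The number of points visited by a surface.

**Lemma 1.** *Consider a balanced connected family of $F$ nonempty loops, with $2E$ sides in total, visiting $V$ distinct points. Then*

$$V-E+F\le2.\tag{3.1}$$

*Suppose that equality holds. If the loops are the faces of a spherical map with distinct vertices and no double edges, then $\kappa=1$ for every $N$. Otherwise $\kappa=0$ for every $N$.*

*Proof.* Pair the traversals of each link with its reverse traversals, and glue the loops as polygons. This gives closed oriented surfaces $\Sigma_1,\dots,\Sigma_m$ whose vertices are labelled by points. Their Euler characteristics sum to at most $2m$.

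By connectedness, we can order the surfaces so that each one after the first shares a link with the preceding ones. It then shares at least two points with them. So $V$ is at most the total number of vertices minus $2(m-1)$, and (3.1) follows.

In the case of equality, every $\Sigma_i$ is a sphere with distinct labels. If $m\ge2$, the last sphere has exactly two points in common with the others. If $m=1$ and there is a double edge, the two edges form a closed curve separating the faces into two nonempty sets. In both cases the family splits into two parts having only two points $x,x'$ in common.

Given $U_{xx'}$, the traces of the two parts are independent. A gauge transformation at $x'$, applied to the links of one part, changes $U_{xx'}$ arbitrarily. It preserves the traces of that part and the Haar measure of its other links. Their conditional law therefore does not depend on $U_{xx'}$. The two parts are independent, and $\kappa=0$.

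In the remaining case each link is traversed once in each direction. Every proper nonempty subfamily contains a link traversed only once, so the cumulant equals the moment. The formula $\langle U_{ij}\bar U_{kl}\rangle=\delta_{ik}\delta_{jl}/N$ gives $N^{V-E}$ for the moment. Hence $\kappa=N^{V-E+F-2}=1$. ∎

Apply this to $\mathbf C$ and $n$ triangles, visiting $v$ points outside $\mathbf C$. Then $V=d+v$, $2E=3n+\ell$ and $F=n+k$, so

$$v\le\frac{n-p}2.\tag{3.2}$$

A free point thus costs two triangles. The same count underlies the simple-connectivity threshold of random complexes [20]. It shows that the effective expansion parameter is $\beta\sqrt\Delta$.

## 4. The solution of the chain.

We unfold the recursion, as in [6, 8]. However, we postpone the sums over the apexes until all the identifications are known.

### 4.1 Histories.

Apply (2.2) repeatedly, always to the first link of the first loop, until only factors $\phi(\emptyset)$ remain. A *history* records the terms chosen, the positions used, and the distribution of $J$, $g$ and $n$ among the factors. It does not record points.

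Each of the $n$ deformations introduces a triangle $t_i$ with an apex $y_i$. Each splitting or merger imposes equalities among the $y_i$ and the points of $\mathbf C$. Thus

$$\phi_{g,n}(\mathbf C)=\sum_{\text{histories}}\pm\sum_{y\ \text{compatible}}\ \prod_{i=1}^nw(t_i).\tag{4.1}$$

**Lemma 2.** *For each history, the inner sum in (4.1) is at most $\Delta^{(n-p)/2}$, and it is empty if $n<p$. For each compatible choice of $y$, the family $(\mathbf C,t_1,\dots,t_n)$ is balanced.*

*Proof.* Splittings and mergers preserve the net traversal of every link, and a deformation adds that of $t_i$. At the end nothing is left, so the family is balanced.

The family is also connected, by induction on the length of the history. The loops produced by a splitting use only links of the parent loop. The loop produced by a merger or deformation uses only links of its two parents, and these share $e$. A factor with an empty loop contains no other loops or triangles. In each case, restoring the parents gives a connected family.

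Assume that some compatible choice exists. The imposed equalities divide the apexes into classes. Call a class *free* if it is not tied to a point of $\mathbf C$, and give the $v$ free classes distinct new labels. This labelling is compatible with the history, so (3.2) applies to it.

For each free class, retain the weight of the triangle in which the class first appears, and bound all other weights by 1. The base of this triangle involves only $\mathbf C$ and earlier classes. Summing over the classes in reverse order gives at most $\Delta^v$. ∎

### 4.2 The number of histories.

Define $H_{g,n}(\ell_1,\dots,\ell_k)$ by the recursion (2.2), modified as follows. All signs are positive, all positions are allowed, the weighted sum over the apex is dropped, and loops of length 1 are given the value zero. This number bounds the number of histories. Put $h_g=\sum_nH_{g,n}s^n$.

**Lemma 3.** *We have $h_0(\ell)\le8^\ell$ and $h_g(\ell_1,\dots,\ell_k)\le K_{g,k}9^\ell$.*

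*Proof.* Truncate the sums at $n\le n_0$, and use induction on $n_0$ and then on $\ell_1$.

For one planar loop, $h_0(0)=1$ and $h_0(1)=0$. For $\ell\ge2$,

$$h_0(\ell)=\sum_{i+j=\ell-2}h_0(i)h_0(j)+\sum_{\substack{i+j=\ell\\i,j\ge2}}h_0(i)h_0(j)+s\,h_0(\ell+1)+s\,h_0(\ell+3).$$

We show that $h_0(\ell)\le B(\ell)=8^{\ell-1}/\ell^2$ for $\ell\ge2$. Since $\sum_{i\ge2}i^{-2}<0.65$,

$$\sum_{\substack{i+j=\ell\\i,j\ge2}}B(i)B(j)=\frac{B(\ell)}8\sum\Big(\frac1i+\frac1j\Big)^2\le\frac{B(\ell)}3.$$

For $\ell\ge4$, the first sum of the recursion is at most $\frac73B(\ell-2)\le0.15\,B(\ell)$. For $\ell=3$ both sums vanish. For $\ell=2$ the first equals $B(2)/2$ and the second vanishes. The deformations contribute at most $s(8+8^3)B(\ell)=0.26\,B(\ell)$. In every case the total is below $B(\ell)$.

For $m=2g+k\ge2$, we prove the bound $K\xi_m^\ell$, with $\xi_m=9-1/m$, by an outer induction on $m$. The terms of the same level $m$ are the deformations and the splittings in which one factor is a single planar loop. Relative to $K\xi_m^\ell$, they contribute at most

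$$s(9+9^3)+2\cdot\frac{0.65}8+\frac2{64}\Big(1+\frac{0.65}8\Big)<\frac23.$$

There are $O_m(\ell)$ other terms. They involve only lower levels and total length at most $\ell$, so their sum is $O_m(\ell\,\xi_{m-1}^\ell)\le K'\xi_m^\ell$. Taking $K=3K'$ closes the induction. ∎

For $n\ge p$ we have $|\beta|^n\Delta^{(n-p)/2}\le|\beta|^ps^{n-p}$. Lemmas 2 and 3 therefore give

$$|\phi_{g,n}\beta^n|\le(|\beta|/s)^pH_{g,n}s^n,\tag{4.2}$$

and (1.4) follows. Since $p\ge-\ell$, the bound is uniform over loops of given length. We may therefore sum the recursion over $n$, which shows that the $\phi_g$ solve (2.2). The rest of Theorem 1 is proved in Appendix A.

## 5. The continuum limit.

### 5.1 Disappearance of the contact terms.

Under the hypothesis of Theorem 2, $\beta^2\Delta\le zM\le s^2$. By (4.2), the series for $\beta^{-p}\phi_g$ has a summable majorant independent of $\varepsilon$. It is enough to find the limit of each term.

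Only $n=p+2v$ with $v\ge0$ can occur, because $3n+\ell$ must be even and (3.2) must hold. Then $\beta^{n-p}=z^v\varepsilon^{Dv}$.

Return to (2.3). For fixed $n$ there are finitely many patterns of coincidences among the points. Hence $\kappa$ is bounded at fixed $N$, and so is each coefficient of its $1/N$ expansion. The families with fewer than $v$ points outside $\mathbf C^\varepsilon$ contribute $O(\Delta^{v-1})$, by the ordering described in Section 2. After multiplication by $\varepsilon^{Dv}$ they disappear.

The families with exactly $v$ outside points give equality in (3.1). By Lemma 1, only the triangulations in (1.5) survive. Each has $\kappa=1$, with no correction in $1/N$.

The $n!$ orderings of their triangles cancel the factor $1/n!$. There is no symmetry factor, since the boundary is labelled. What remains is a Riemann sum for the integral in (1.5), restricted to distinct points. The omitted coincident points again contribute $O(\varepsilon^D)$. The Riemann sums converge, because $w$ is continuous and each internal vertex has a rapidly decaying factor tying it to an earlier vertex.

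This proves (1.6) and the statement at fixed $N$. It also gives

$$Z(\mathbf C)\le K_{0,k}\,9^\ell s^{-p}.$$

An embedded surface with $h$ handles does carry the 't Hooft factor $N^{-2h}$. At fixed $v$, however, it has $4h$ more triangles and is suppressed by $\beta^{4h}$. This is why the limiting string is free.

### 5.2 The continuum loop equation.

Put $Z(x,x')=1$ for a polygon with two sides. For $C=(x_1,\dots,x_\ell)$ with $\ell\ge3$,

$$\begin{aligned}Z(C)={}&\sum_{j=3}^\ell w(x_1,x_2,x_j)\,Z(x_2,\dots,x_j)\,Z(x_j,\dots,x_\ell,x_1)\\&+z\int d^Dy\ w(x_1,x_2,y)\Big[Z(x_1,y,x_2,\dots,x_\ell)-Z(x_1,y,x_2)\,Z(C)\Big].\end{aligned}\tag{5.1}$$

To see this, remove the triangle adjacent to the side $x_1x_2$. If its apex is a boundary vertex $x_j$, the triangulation splits in two, which gives the first line. If the apex is an internal vertex $y$, we obtain any triangulation of $(x_1,y,x_2,\dots,x_\ell)$ that has no chord $x_1x_2$. Those with such a chord factorize along it, and they are subtracted in the last term.

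Induction on the order in $z$, and then on $\ell$, gives uniqueness. This completes the proof of Theorem 2.

Equation (5.1) is Tutte's recursion [19] with vertices in $\mathbf R^D$. Its square bracket corresponds to the two deformations in (2.2). In this limit, unitarity of the links amounts to the exclusion of double edges.

## 6. The area law.

From now on we use (1.7). A triangle has the action $S_t=\tau+q_t^2$. Weitzenböck's inequality $q_t\ge4\sqrt3\,\mathrm{Area}(t)$ gives

$$S_t\ge2\sqrt\tau\,q_t\ge\sigma_0\,\mathrm{Area}(t).\tag{6.1}$$

Equality holds for equilateral triangles with $q_t=\sqrt\tau$.

### 6.1 Upper bounds.

For the weight $w^\eta$ we may take $f(r)=e^{-\eta r^4}$. The corresponding constant $M$ is $O_D(\eta^{-D/4})$, while $z^\eta=\tau^{-2D}$. For large $\tau$, the pair $(z^\eta,w^\eta)$ therefore satisfies the hypothesis of Theorem 2, and so does $(z,w)$. We also take $\tau$ so large that $\eta\le1/4$.

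By (6.1),

$$\beta\,w(t)\le\beta'\,w(t)^\eta\,e^{-(1-\eta)\sigma_0\mathrm{Area}(t)}.$$

In each term of (4.1) the family is balanced, so the triangles have total area at least $A_*(\mathbf C)$. Extract this factor, and apply Lemmas 2 and 3 with $\beta'$ and $w^\eta$. This proves Theorem 3(a).

For a single polygon, put $S=\sum_tS_t$ and

$$\mathcal Z_\theta=\sum_T\int\prod_id^Dy_i\ e^{-\theta S}.$$

A triangulated disc has $2v+\ell-2$ triangles. Hence $\mathcal Z_1=e^{-\tau(\ell-2)}Z$. Likewise, the bound of Section 5.1 for $(z^\eta,w^\eta)$ gives

$$\mathcal Z_\eta(C_L)\le e^{O(L)}.\tag{6.2}$$

Every surface in the sum has area at least $A(\gamma)L^2$. By (6.1),

$$\mathcal Z_1(C_L)\le\exp\big[-(1-\eta)\sigma_0A(\gamma)L^2+O(L)\big].\tag{6.3}$$

### 6.2 The lower bound.

Because the weights are positive, it suffices to exhibit one triangulation. Choose a piecewise affine disc $P$ spanning $\gamma$, with area at most $A(\gamma)+\delta$. After a barycentric subdivision and a small displacement of the internal vertices, all its faces are nondegenerate. Each face then meets the boundary in at most one side or one vertex.

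Overlay each face of the dilated disc $LP$ with a triangular lattice whose cells have $q=\sqrt\tau$. Keep the cells that do not touch the boundary of the face. Each has area $\sqrt\tau/(4\sqrt3)$, so their total number is at most

$$n_1=4\sqrt{3/\tau}\ (A(\gamma)+\delta)L^2.$$

The rest of the surface consists of $O(L)$ convex cells of bounded size. On each edge of $LP$, insert the subdivision points coming from the adjacent faces and from $C_L$. Then triangulate each remaining cell by coning from an interior point.

If a side of $C_L$ has been subdivided, restore it by attaching one more coned face along it. The result is a triangulation with boundary $C_L$ and no double edges. It consists of the equilateral cells and $O(L)$ other triangles of bounded size.

Let each internal vertex range over a ball of radius $1/\tau$. An equilateral cell then has action at most $2\tau+O(1)$. There is at most one internal vertex for every two triangles, and each contributes a volume of order $\tau^{-D}$. For large $\tau$, the total cost per equilateral cell is thus at most

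$$2\tau+\tfrac D2\log\tau+O_D(1)\le2\tau(1+\eta).$$

The other triangles cost $O(L)$ together. Multiplying by $n_1$ and letting $\delta\to0$, we obtain

$$\mathcal Z_1(C_L)\ge\exp\big[-(1+\eta)\sigma_0A(\gamma)L^2-o(L^2)\big].\tag{6.4}$$

Together with (6.3), this proves Theorem 3(b).

## 7. The width of the flux tube.

We use a spin-wave argument of Mermin–Wagner type [22]. To obtain the stated coefficient, we first show that typical triangles nearly saturate (6.1).

### 7.1 The typical triangles.

Jensen's inequality gives $(1-\eta)\langle S\rangle\le\log(\mathcal Z_\eta/\mathcal Z_1)$. By (6.2) and (6.4), for large $L$,

$$\langle S\rangle\le(1+3\eta)\,\sigma_0AL^2.\tag{7.1}$$

Split $q=q_\parallel+q_\perp$ into the parts parallel and transverse to the plane of $\gamma$. Let $a_t$ be the area of the projection of $t$ on that plane. Since $q_\parallel\ge4\sqrt3\,a_t$, the excess $\omega_t=S_t-\sigma_0a_t$ satisfies

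$$\omega_t\ge(q-\sqrt\tau)^2+2\sqrt\tau\,q_\perp.\tag{7.2}$$

The boundary winds once around every point of $L\mathcal D$, so the projected triangles cover $L\mathcal D$. Hence $\sum_ta_t\ge AL^2$, and

$$\Big\langle\sum_t\omega_t\Big\rangle\le3\eta\,\sigma_0AL^2.$$

From (7.2) we get

$$2q^2=S_t+(q-\sqrt\tau)(q+\sqrt\tau)\le S_t+\sqrt{2\omega_tS_t},$$

$$q\,q_\perp\le\sqrt\tau\,q_\perp+|q-\sqrt\tau|\,q\le\tfrac12\omega_t+\sqrt{\omega_tS_t}.$$

As $\omega_t\le S_t$, it follows that $2q^2+4qq_\perp\le S_t+8\sqrt{\omega_tS_t}$. The Cauchy–Schwarz inequality now gives, with an absolute constant $c$,

$$\Big\langle\sum_t(2q^2+4qq_\perp)\Big\rangle\le(1+c\sqrt\eta)\,\sigma_0AL^2.\tag{7.3}$$

### 7.2 The spin wave.

Put $r=\log L$ and $R=L/\log L$. Define a radial function $\psi$ on the plane by

$$\psi(x)=\begin{cases}1,&|x|\le r,\\ \log(R/|x|)/\log(R/r),&r\le|x|\le R,\\ 0,&|x|\ge R.\end{cases}$$

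For any vector $b$ in the plane,

$$\int\big(\psi(x+b)-\psi(x)\big)^2d^2x\le\int(b\cdot\nabla\psi)^2d^2x=\frac{\pi|b|^2}{\log(R/r)}.\tag{7.4}$$

Let $\mathcal D'$ be the set of points of $L\mathcal D$ farther than $R$ from its boundary. Its area is $(1-o(1))AL^2$. Write $y_i^\parallel$ for the projection of a vertex and $h_i$ for its chosen transverse coordinate. For $\zeta\in\mathcal D'$ set

$$\partial_\zeta=\sum_i\psi(y_i^\parallel-\zeta)\,\frac\partial{\partial h_i}.$$

The coefficients vanish at the boundary vertices and do not depend on the $h_i$. Integration by parts therefore gives

$$\langle\partial_\zeta\bar h(\zeta)\rangle=\langle\bar h(\zeta)\,\partial_\zeta S\rangle,\qquad\langle(\partial_\zeta S)^2\rangle=\langle\partial_\zeta^2S\rangle.$$

By the Cauchy–Schwarz inequality,

$$\Big(\int_{\mathcal D'}\langle\partial_\zeta\bar h\rangle\Big)^2\le\int_{\mathcal D'}\langle\bar h^2\rangle\cdot\int_{\mathcal D'}\langle\partial_\zeta^2S\rangle.\tag{7.5}$$

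The sheets above $\zeta$ are determined by the projection alone. Hence $\partial_\zeta\bar h(\zeta)$ is an average of values of $\psi$ at vertices of the covering triangles. It is nonnegative, and equals 1 unless a covering triangle has a side longer than $r$. Such triangles have $a_t\le q_t\le q_t^2/r^2$, so they cover an area at most $S/r^2$. By (7.1), the integral on the left of (7.5) is $(1-o(1))AL^2$.

For the last factor, let $\delta h$ and $\delta\psi$ denote increments along the three sides of a triangle. Then

$$\partial_\zeta^2q^2=8\Big(\sum\delta h\,\delta\psi\Big)^2+4q\sum(\delta\psi)^2\le(8q_\perp+4q)\sum(\delta\psi)^2.$$

Integrate over $\zeta$ using (7.4), and then apply (7.3):

$$\int_{\mathcal D'}\langle\partial_\zeta^2S\rangle\le\frac{2\pi}{\log(R/r)}\,(1+c\sqrt\eta)\,\sigma_0AL^2.$$

Since $\log(R/r)\sim\log L$, (7.5) yields (1.8). This completes the proof of Theorem 3.

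## 8. Conclusions.

For the regularization (1.1), which is fixed in advance, the stringy solution envisaged in [1] exists as a convergent series. It satisfies the loop equations exactly, for all loops and in every order of $1/N$. The expectation that contact interactions drop out of a continuum sum over surfaces is confirmed by Lemma 1. Overlaps either lose a power of $\varepsilon^D$ or cancel by gauge invariance.

The limiting string has positive weights, and this is what gives access to lower bounds. We obtain the minimal-area law for non-planar loops and logarithmic broadening at a fixed strong coupling. In contrast with the proposal of [1], handles do not survive the limit.

We have not proved a matching upper bound on the width, or the Lüscher term. Both are now questions about the positive measure (1.5). An equilibrium realization of this string, and its relation to the weak-coupling phase, also remain open.

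## Appendix A. The solution as a master field.

Let $X$ be finite and $\beta$ real, with $\beta^2\Delta\le s^2$. Consider the Langevin dynamics with generator $N^{-1}(\nabla^2+\nabla S_U\cdot\nabla)$ in the Hilbert–Schmidt metric, as in [24]. Start it from Haar measure. Let $W^N_\vartheta(C)$ be the mean of $Y(C)/N$ at time $\vartheta$.

Write $R_i(W)(C)$ for the right side of the planar one-loop equation (2.2), rooted at the $i$th side. Applying the generator amounts to summing the computation of Section 2 over all sides. Thus $W^N$ satisfies

$$\partial_\vartheta W(C)=\sum_{i=1}^\ell\big[R_i(W)(C)-W(C)\big],\tag{A.1}$$

up to finitely many covariances of normalized traces.

**Factorization.** The Ricci curvature of $U(N)$ is nonnegative. The Hessian of $S_U$ is bounded by $KN$, with $K$ independent of $N$. The Bakry–Émery estimate [23] then gives, for the semigroup,

$$|\nabla P_\vartheta O|^2\le e^{2K\vartheta}P_\vartheta|\nabla O|^2.$$

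The first nonzero eigenvalue of $-\nabla^2$ on $U(N)$ is $N$. Split the variance at time $\vartheta$ into the part due to the initial condition and the part due to the noise. The two estimates give

$$\mathrm{Var}_\vartheta O\le N^{-1}(1+2\vartheta)\,e^{2K\vartheta}\sup|\nabla O|^2.$$

For $O=Y(C)/N$ we have $|\nabla O|^2\le\ell^2/N$, so the covariances are $O(N^{-2})$. The functions $W^N_\vartheta(C)$ are bounded by 1 and are Lipschitz in time uniformly in $N$. Every subsequential limit therefore solves (A.1), with initial value $\phi_{0,0}$.

**A series solution.** Write (A.1) as

$$W_\vartheta(C)=e^{-\ell\vartheta}\phi_{0,0}(C)+\sum_{i=1}^\ell\int_0^\vartheta e^{-\ell(\vartheta-\vartheta')}R_i(W_{\vartheta'})(C)\,d\vartheta'.\tag{A.2}$$

The weights on the right are nonnegative and have total mass one. Expand in $\beta$ and unfold (A.2), unfolding $\phi_{0,0}$ by (2.2) without deformations. The coefficient $W_{\vartheta,n}$ becomes an average, over roots and times, of sums of the form (4.1). Lemmas 2 and 3 do not depend on the choice of roots. Hence, uniformly in time,

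$$|W_{\vartheta,n}(C)|\le H_{0,n}(\ell)\,\Delta^{(n+\ell)/2}.\tag{A.3}$$

The series therefore converges to a solution bounded by $K_0^\ell$, where $K_0=8\sqrt\Delta$.

**Uniqueness.** Let $W,W'$ be two solutions of (A.2), both bounded by $K_0^\ell$. Put

$$m_\ell(\vartheta)=\max_{|C|\le\ell}\frac{|W_\vartheta(C)-W'_\vartheta(C)|}{(2K_0)^{|C|}}\le2.$$

In the splitting terms, the sum over positions is bounded by a geometric series. A deformation increases the length by at most 3. Thus

$$m_\ell(\vartheta)\le K_1\ell\int_0^\vartheta m_{\ell+3}(\vartheta')\,d\vartheta',\qquad K_1=5+2|\beta|\Delta(2K_0)^3.$$

After $j$ iterations,

$$m_\ell(\vartheta)\le2(K_1\vartheta)^j\,\frac{\ell(\ell+3)\cdots(\ell+3j-3)}{j!}.$$

This tends to zero as $j\to\infty$ if $3K_1\vartheta<1$. Repeating the argument on successive time intervals gives $W=W'$. So the large-$N$ limit of the dynamics exists and equals the series.

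**Long times.** We have $W_{\vartheta,0}=\phi_{0,0}$, and $\phi_0$ satisfies the loop equation at every root. Induction on $n$ and then on $\ell$ in (A.2) shows that $W_{\vartheta,n}(C)\to\phi_{0,n}(C)$ as $\vartheta\to\infty$. By (A.3), $W_\vartheta(C)\to\phi_0(C)$. The limit $X\uparrow\varepsilon\mathbf Z^D$ is taken term by term under the same majorant.

Finally, for loops with a common base point and any complex numbers $c_i$,

$$\sum_{i,j}\bar c_ic_j\,W^N_\vartheta(C_i^{-1}C_j)\ge0.$$

This inequality survives all three limits, which completes the proof of Theorem 1.
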